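\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fS}{\mathscr{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fn}{\mathfrak{n}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

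\title[$\SL_r$-Kloosterman sums]{$\SL_r$-Kloosterman sums of arbitrary level as sums of products of classical Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K{\i}ral and Nakasuji wrote the long word Kloosterman sum on $\SL_3(\Z)$ as a finite sum of products of two classical Kloosterman sums. We prove such a formula in every rank. The long word sum on $\SL_r(\Z)$ is an explicit sum, with positive integer weights, of products of $\lfloor r^2/4\rfloor$ classical Kloosterman sums, with no condition on the moduli or the characters. The formula extends to all admissible Weyl elements, and to all congruence subgroups at all pairs of cusps. For the Borel-type group $\Gamma_{00}(N)$ with $N$ squarefree, it keeps the shape that it has in level one.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}
Let $\U$ be the group of upper triangular unipotent $r\times r$ matrices. A Weyl element $w$ and positive integers $c_1,\dots,c_{r-1}$ determine the Kloosterman set
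\[
\Omega_w(\vec c)=\SL_r(\Z)\cap \U(\Q)\,w\,t(\vec c)\,\U(\Q),\qquad t(\vec c)=\diag\Big(c_1,\frac{c_2}{c_1},\dots,\frac1{c_{r-1}}\Big).
\]
The Kloosterman sum $S_w(\vec m,\vec n;\vec c)$ is a character sum over its double cosets, see \eqref{eq:def}. For $r=3$ and the long word $w_0$, K{\i}ral and Nakasuji \cite{KN} cut it into \emph{fine Kloosterman sums}, indexed by the factorizations $c_1=d_1f$, $c_2=d_2f$. They proved that the fine sum equals
\begin{equation}\label{eq:KN}
f\sum_{\substack{x,y \bmod f\\ xy\equiv1 \bmod f}}S\Big(n_1,\frac{m_2d_2+n_2d_1y}{f};d_1\Big)\,S\Big(m_1,\frac{m_2d_2x+n_2d_1}{f};d_2\Big).
\end{equation}
Here and below, \emph{the classical Kloosterman sum $S(a,b;d)$ is taken to be zero unless $a$ and $b$ are integers.} In this paper we extend \eqref{eq:KN} to every rank and every level.

For general $r$, the fine sums $\fS_{w_0}(\vec m,\vec n;\vec d)$ are indexed by families $\vec d=(d_{ij})_{1\le i<j\le r}$ of positive integers. The sum $S_{w_0}(\vec m,\vec n;\vec c)$ is the total of those with $\prod_{i\le k<j}d_{ij}=c_k$ for all $k$. For $1\le i<j\le r$ put
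\begin{equation}\label{eq:munu}
\mu_{ij}=m_{r-i}\frac{\prod_{l>j}d_{i+1,l}}{\prod_{l\ge j}d_{il}},\qquad
\nu_{ij}=n_{j-1}\frac{\prod_{k<i}d_{k,j-1}}{\prod_{k\le i}d_{kj}},
\end{equation}
and let $\mu_{ij}=\nu_{ij}=0$ for all other pairs. Define the linear forms
\begin{equation}\label{eq:ab}
a_{ij}=d_{ij}(\mu_{ij}y_{i+1,j}+\nu_{i,j+1}y_{i,j+1}),\qquad
b_{ij}=d_{ij}(\nu_{ij}x_{i,j-1}+\mu_{i-1,j}x_{i-1,j}),
\end{equation}
where $x_{ii}=y_{ii}=1$, and let $D_{ij}=d_{1j}d_{2j}\cdots d_{ij}$. In Theorem \ref{thm:main} we prove that for all $\vec m,\vec n\in\Z^{r-1}$ and all $\vec d$,
\begin{equation}\label{eq:long}
\fS_{w_0}(\vec m,\vec n;\vec d)=\prod_{j-i\text{ odd}}\frac{D_{ij}}{d_{ij}}
\sum_{\substack{y_{ij}\bmod D_{ij}\\ \gcd(y_{ij},d_{ij})=1\\ (j-i\text{ even})}}\ \prod_{j-i\text{ odd}}S(a_{ij},b_{ij};d_{ij}).
\end{equation}
Here $x_{ij}$ is an inverse of $y_{ij}$ modulo $d_{ij}$, and any choice of representatives and inverses is allowed. So there is a classical Kloosterman sum for each of the $\lfloor r^2/4\rfloor$ positive roots of odd height, and a summation variable for each positive root of even height. For $r=3$ and $(d_{12},d_{23},d_{13})=(d_1,d_2,f)$, this is exactly \eqref{eq:KN}.

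Theorem \ref{thm:main} also covers every admissible (that is, block anti-diagonal) Weyl element $w$, with at least $\ell(w)/2$ classical factors. Theorem \ref{thm:mult} and Corollary \ref{cor:cong} extend it to every congruence subgroup and every pair of cusps.

Let $\Gamma_{00}(N)$ be the group of matrices that are upper triangular modulo $N$. The problem of finding a formula like \eqref{eq:KN} for this group was left open, for $r=3$, in \cite[Section 5.4]{KN}. For squarefree $N$, Theorem \ref{thm:borel} gives a formula with positive integer weights in every rank. For $r=3$, Corollary \ref{cor:three} gives one for every $N$.

\subsection{The historical background and the previous literature}
Bump, Friedberg and Goldfeld \cite{BFG} computed the $\SL_3$ sums in Pl\"ucker coordinates, and Friedberg \cite{Fr} identified the sum of the cyclic Weyl element with a hyper-Kloosterman sum. Stevens \cite{Ste} split the local Kloosterman set into torus orbits, each of which contributes a sum in at most $r-1$ variables. D\k{a}browski and Reeder \cite{DR} stratified $p$-adic Kloosterman sets by means of reduced words and counted the strata. Our strata are the global form of theirs.

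Global formulas in terms of classical Kloosterman sums have been limited to small rank or special moduli. For $r=3$ they are due to K{\i}ral and Nakasuji \cite{KN} and to Blomer and Buttcane \cite{BB}. Osonoe and Nakasuji \cite{ON} state a formula for $r=4$ with two classical factors, under divisibility conditions on $\vec m$ and $\vec n$, and compute the phase for $r=5$. Bhattacharjee \cite{Bh} obtains a product of $r-1$ classical sums when the $c_k$ are pairwise coprime.

In general rank, the closest work is that of Blomer and Man \cite{BM} on the long word and of Linn \cite{Li} on all admissible elements. For prime power moduli, in level one and for $\Gamma_0(q)$, they write the Kloosterman sum as an explicit exponential sum. They then estimate it by applying Weil's bound to classical sums inside it, and Linn does so in many variables at once. At such moduli the phase in our Proposition \ref{prop:phase} is in substance theirs. What we add is the exact global identity, the equidistribution result behind it, and the treatment of arbitrary level. Earlier work at other levels concerns estimates; see \cite{As} for $\Gamma_{00}(p)$ and \cite{CCLY} for general level.

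\subsection{Method of proof}
As in \cite{BF,KN}, we multiply matrices from $\SL_2(\Z)$ along a reduced word. The main step is Proposition \ref{prop:equi}. It says that if the factors are drawn one after another, and each lower right entry is uniformly distributed given the earlier factors, then the product is uniformly distributed over the double cosets of a stratum. The upper left entries may be chosen in any way.

For the long word, each term of the phase links a root of odd height either to a neighbouring root of even height or to a constant. Averaging over the factors of odd height therefore gives \eqref{eq:long}. The underlying graph is that of Givental's integral \cite{Gi}, and \eqref{eq:long} is an arithmetic counterpart of Stade's expression for Whittaker functions by products of $K$-Bessel functions \cite{Sta}. The analogy with Stade's work was noted in \cite{BM}.

For $\Gamma_{00}(N)$ we choose the upper left entries so that each partial product sends the standard flag modulo $p$ to a coordinate flag. The resulting bookkeeping is a variant of Deodhar's distinguished subexpressions \cite{De}.

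\subsection{Discussion}
Our results are identities, and we claim no new upper bound. When $r\ge4$ and $N$ is not squarefree, our formula for $\Gamma_{00}(N)$ is the one in Theorem \ref{thm:mult}, which is less compact than Theorem \ref{thm:borel}. We do not treat other root systems. Already for $\mathrm{Sp}_4$ the phase contains terms of degree greater than two, so the parity argument does not apply as it stands.

\section{Notation and Background}

We write $e(z)=e^{2\pi iz}$ and $\Gamma_\infty=\U(\Z)$, and $\vec e_1,\dots,\vec e_r$ is the standard basis. The embedding $\iota_k\colon\SL_2\to\SL_r$ uses the rows and columns $k,k+1$. For a positive integer $d$ let
\[
\cG(d)=\left\{\bpm x&z\\ d&y\epm\in\SL_2(\Z)\right\}.
\]
An element of $\cG(d)$ is the same thing as a pair of integers $x,y$ with $xy\equiv1 \pmod d$. The entries of a matrix $g_\alpha$ are called $x_\alpha,z_\alpha,d_\alpha,y_\alpha$ accordingly.

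Fix a partition of $\{1,\dots,r\}$ into intervals, called \emph{blocks}, and let $\sigma$ be the permutation that reverses each block. Let $\Phi$ be the set of pairs $(i,j)$ such that $i$ lies in an earlier block than $j$, ordered lexicographically. For a family $g=(g_\alpha)_{\alpha\in\Phi}$ in $\SL_2$ put
\begin{equation}\label{eq:pi}
\pi(g)=C_{r-1}\cdots C_2C_1,\qquad C_i=\prod_{j:\,(i,j)\in\Phi}\iota_{j-i}(g_{ij}),
\end{equation}
where $j$ decreases from left to right. Thus the order of $\Phi$ is the order of the factors read from the right. For pairs $(i,j)\notin\Phi$ we set
\begin{equation}\label{eq:conv}
d_{ij}=1,\qquad x_{ij}=y_{ij}=\begin{cases}1&\text{if } j=\sigma(i),\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $w$ be the value of $\pi(g)$ when every $g_\alpha$ equals $\bsm0&-1\\1&0\esm$.

We shall argue by induction on $r$, the case $\Phi=\emptyset$ being trivial. If $\Phi\ne\emptyset$, let $\kappa=\sigma(1)$ be the size of the first block. Shortening this block by one (or deleting it, if $\kappa=1$) gives a partition of $\{1,\dots,r-1\}$. Objects attached to it carry a prime, and we put $g'_{i-1,j-1}=g_{ij}$ for $i\ge2$. Let $P$ be the permutation matrix with $P\vec e_\kappa=\vec e_r$, $P\vec e_j=\vec e_j$ for $j<\kappa$, and $P\vec e_j=\vec e_{j-1}$ for $j>\kappa$. Then
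\begin{equation}\label{eq:rec}
\pi(g)=\bpm\pi(g')&\\&1\epm C_1,\qquad w=\bpm w'\epsilon&\\&1\epm P,\qquad \epsilon=\bpm I_{\kappa-1}&\\&-I_{r-\kappa}\epm.
\end{equation}

It follows that $w$ is a signed permutation matrix whose row $r+1-i$ has its nonzero entry in column $\sigma(i)$, and $\ell(w)=|\Phi|$. These are the \emph{admissible} Weyl elements. No others have Kloosterman sums for nondegenerate characters \cite[p.~175]{Fr}. If all blocks are singletons, then $w$ is the long word $w_0$, with the signs used in \cite{KN}.

Let $\fn$ be the space of matrices supported on $\Phi$. It is a two-sided ideal in the algebra of upper triangular matrices, and $\U^w:=\U\cap\, w^{-1}\U^{t}w$ equals $I+\fn$. Put $\psi_{\vec n}(u)=e(\sum_kn_ku_{k,k+1})$. For $\vec m,\vec n\in\Z^{r-1}$ the Kloosterman sum is
\begin{equation}\label{eq:def}
S_w(\vec m,\vec n;\vec c)=\sum_{\substack{A\in\Gamma_\infty\backslash\Omega_w(\vec c)/\U^w(\Z)\\ A=u_Lwt(\vec c)u_R}}\psi_{\vec m}(u_L)\psi_{\vec n}(u_R).
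\end{equation}
We always impose the usual consistency condition, namely that $\psi_{\vec m}(u_L)\psi_{\vec n}(u_R)$ depends only on $A$ and not on the choice of $u_L,u_R\in\U(\Q)$. For $w_0$ it is empty. Negative moduli reduce to positive ones on multiplying $A$ on the right by a diagonal matrix of signs, which only changes the signs of some $n_k$.

\section{Coordinates of the Bruhat decomposition}

Let $g_\alpha\in\cG(d_\alpha)$ for all $\alpha\in\Phi$. We begin with the factor $C=C_1$. When discussing it we drop the first index, so that $d_j=d_{1j}$ and so on, and we put $G_j=d_{j+1}\cdots d_r$ for $\kappa\le j\le r$.

\begin{lemma}\label{lem:C}
The last row $v$ of $C$ has $v_j=0$ for $j<\kappa$, $v_\kappa=G_\kappa$, and $v_j=y_jG_j$ for $j>\kappa$. Let $E\in\U(\Q)$ be the identity matrix with row $\kappa$ replaced by $v/G_\kappa$. Then
\[
C=\bpm T&G_\kappa\xi\\ &G_\kappa\epm PE.
\]
Here $\xi_k=0$ for $k<\kappa$, and $\xi_k=x_{k+1}/G_k$ for $\kappa\le k<r$. The matrix $T$ is upper triangular, it fixes $\vec e_1,\dots,\vec e_{\kappa-1}$, and
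\[
T_{j-1,j-1}=-\frac1{d_j}\quad(j>\kappa),\qquad T_{j-2,j-1}=-\frac{x_{j-1}y_j}{d_{j-1}d_j}\quad(j>\kappa+1).
\]
\end{lemma}

\begin{proof}
Put $x_{r+1}=1$. For $j\ge\kappa$ we have
\[
\vec f_j:=\iota_{r-1}(g_r)\cdots\iota_j(g_{j+1})\vec e_j=G_j\sum_{k=j}^r\frac{x_{k+1}}{G_k}\vec e_k.
\]
Now $C\vec e_j=\vec e_j$ for $j<\kappa$, $C\vec e_\kappa=\vec f_\kappa$, and $C\vec e_j=z_j\vec e_{j-1}+y_j\vec f_j$ for $j>\kappa$. This gives $v$ and the first $\kappa$ columns of $CE^{-1}$. For $j>\kappa$, the relation $x_jy_j-z_jd_j=1$ gives
\[
CE^{-1}\vec e_j=C\vec e_j-\frac{v_j}{G_\kappa}\vec f_\kappa=-\frac1{d_j}\vec e_{j-1}-y_jG_j\sum_{k=\kappa}^{j-2}\frac{x_{k+1}}{G_k}\vec e_k.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:phase}
We have $\pi(g)=u_Lwt(\vec c)u_R$, where
\begin{equation}\label{eq:c}
c_k=\prod_{\substack{(i,j)\in\Phi\\ \sigma(i)\le k<j}}d_{ij},
\end{equation}
and $u_L,u_R\in\U(\Q)$ have the superdiagonal entries
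\begin{align}
(u_L)_{r-i,r-i+1}&=\sum_{j:\,(i,j)\in\Phi}x_{ij}y_{i+1,j}\frac{\prod_{l>j}d_{i+1,l}}{\prod_{l\ge j}d_{il}},\label{eq:L}\\
(u_R)_{j-1,j}&=\sum_{i:\,(i,j)\in\Phi}x_{i,j-1}y_{ij}\frac{\prod_{k<i}d_{k,j-1}}{\prod_{k\le i}d_{kj}}.\label{eq:R}
\end{align}
\end{proposition}

\begin{proof}
Let $\pi(g')=u_L'w't'u_R'$ be the decomposition given by induction. Let $T_0$ be the diagonal part of $T$, and put $R=T_0^{-1}u_R'T$, which is upper unipotent. By \eqref{eq:rec} and Lemma \ref{lem:C},
\[
\pi(g)=\underbrace{\bpm u_L'&\pi(g')\xi\\&1\epm}_{u_L}\ \underbrace{\bpm w't'T_0&\\&G_\kappa\epm P}_{wt}\ \underbrace{P^{-1}\bpm R&\\&1\epm PE}_{u_R}.
\]
Here $t_j=t_j'$ for $j<\kappa$, $t_\kappa=G_\kappa$, and $t_j=t'_{j-1}/d_j$ for $j>\kappa$. Inductively $t_j=\prod_ld_{\sigma(j),l}/\prod_id_{ij}$, which is equivalent to \eqref{eq:c}.

Note that $x'_{i-1,j-1}=x_{ij}$ and $y'_{i-1,j-1}=y_{ij}$ hold for all $i\ge2$ and $j>\kappa$, including the pairs covered by \eqref{eq:conv}. So \eqref{eq:L} for $i\ge2$ is inherited from $u_L'$. For $j>\kappa$, entry $j-1$ of the last row of $\pi(g')$ is $y_{2j}\prod_{l>j}d_{2l}$. This follows from Lemma \ref{lem:C}, or from \eqref{eq:conv} if $\Phi'=\emptyset$. Multiplying this row by $\xi$ gives \eqref{eq:L} for $i=1$.

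The matrix $u_R$ is obtained from $R$ by inserting $\vec e_\kappa$ as column $\kappa$ and $v/G_\kappa$ as row $\kappa$. Hence $(u_R)_{j-1,j}=0$ for $j\le\kappa$, and $(u_R)_{\kappa,\kappa+1}=y_{\kappa+1}/d_{\kappa+1}$. This agrees with \eqref{eq:R}, since $x_{1\kappa}=1$ and $x_{i\kappa}=0$ for $i\ge2$. For $j>\kappa+1$,
\[
(u_R)_{j-1,j}=R_{j-2,j-1}=\frac{x_{j-1}y_j}{d_j}+\frac{d_{j-1}}{d_j}(u_R')_{j-2,j-1},
\]
and \eqref{eq:R} follows by induction.
\end{proof}

Define $\mu_{ij},\nu_{ij}$ by \eqref{eq:munu} for $(i,j)\in\Phi$, and as zero otherwise. The proposition says that the term of \eqref{eq:def} at $A=\pi(g)$ is $e(Q(g))$, where
\begin{equation}\label{eq:Q}
Q(g)=\sum_{(i,j)\in\Phi}\big(\mu_{ij}x_{ij}y_{i+1,j}+\nu_{ij}x_{i,j-1}y_{ij}\big).
\end{equation}

\section{The fine Kloosterman sets}

\subsection{The stratification}
For $A\in\SL_r(\Z)$ and $i\le j$, let $G_{ij}(A)$ be the greatest common divisor of the $i\times i$ minors in the last $i$ rows and the first $j$ columns of $A$, with $G_{0j}=1$. This number is unchanged when $A$ is multiplied by $\Gamma_\infty$ on either side. It is also unchanged by the upper left $\SL_{r-i}(\Z)$ acting on the left, and by the upper left $\SL_j(\Z)$ acting on the right.

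\begin{lemma}\label{lem:strata}
Every $A\in\Omega_w(\vec c)$ can be written as $u\pi(g)$, with $u\in\Gamma_\infty$ and $g_\alpha\in\cG(d_\alpha)$ for some positive integers $d_\alpha$. These integers are determined by $A$, namely
\begin{equation}\label{eq:d}
d_{ij}=\frac{G_{i,j-1}(A)\,G_{i-1,j}(A)}{G_{ij}(A)\,G_{i-1,j-1}(A)}.
\end{equation}
\end{lemma}

\begin{proof}
Write $A=u_Lwtu_R$. The last row $v$ of $A$ is primitive, and it is $t_\kappa>0$ times row $\kappa$ of $u_R$. Put $G_j=\gcd(v_\kappa,\dots,v_j)$, and for $j>\kappa$ put $d_j=G_{j-1}/G_j$ and $y_j=v_j/G_j$. Then $\gcd(d_j,y_j)=1$. Complete each pair in any way to a matrix $g_j\in\cG(d_j)$. By Lemma \ref{lem:C}, the resulting $C$ has last row $v$, so that $AC^{-1}=\bsm A'&*\\&1\esm$ with $A'\in\SL_{r-1}(\Z)$. Moreover
\[
AC^{-1}=u_L\bpm w'&\\&1\epm\cdot\bpm\epsilon&\\&1\epm(PtP^{-1})(Pu_RE^{-1}P^{-1})\bpm T&G_\kappa\xi\\&G_\kappa\epm^{-1}.
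\]
Row $\kappa$ of $u_RE^{-1}$ is that of the identity, so $Pu_RE^{-1}P^{-1}$ is upper unipotent. Hence the product to the right of the dot is upper triangular with positive diagonal. It follows that $A'\in\Omega_{w'}(\vec c')$ for some positive $\vec c'$, and induction gives the factorization.

For \eqref{eq:d} it suffices to prove that
\begin{equation}\label{eq:G}
G_{ij}(\pi(g))=\prod_{k\le i,\ l>j}d_{kl}
\end{equation}
whenever $j$ is at least the last element of the block of $i$. The $C_k$ with $k>i$ lie in $\SL_{r-i}(\Z)$ and may be dropped. A factor indexed by $(k,l)$ commutes with one indexed by $(\tilde k,\tilde l)$ if $\tilde k<k$ and $\tilde l>l$. So the factors with $l\le j$ may be moved to the right, where they lie in $\SL_j(\Z)$ and may be dropped too.

What remains is the product $B$ of the $i(r-j)$ factors with $k\le i$ and $l>j$. It fixes $\vec e_1,\dots,\vec e_{j-i}$. So the only minor to consider is the coefficient of $\vec e_{r-i+1}\wedge\dots\wedge\vec e_r$ in $B(\vec e_{j-i+1}\wedge\dots\wedge\vec e_j)$. A factor $\iota_h(g_\alpha)$ raises the sum of the indices of a basis wedge by at most one. It does so only by replacing $h$ with $h+1$, with coefficient $d_\alpha$. A total rise of $i(r-j)$ is needed, so every factor must raise the sum. This is indeed possible, with the factors from $C_k$ carrying $j+1-k$ to $r+1-k$. This proves \eqref{eq:G}.
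\end{proof}

For a family $\vec d=(d_\alpha)_{\alpha\in\Phi}$ of positive integers, we define the \emph{fine Kloosterman set}
\[
\Omega(\vec d)=\{u\pi(g): u\in\Gamma_\infty,\ g_\alpha\in\cG(d_\alpha)\},\qquad \cX(\vec d)=\Gamma_\infty\backslash\Omega(\vec d)/\U^w(\Z).
\]
By Proposition \ref{prop:phase} and Lemma \ref{lem:strata}, the set $\Omega(\vec d)$ is invariant under $\Gamma_\infty$ on both sides, and $\Omega_w(\vec c)$ is the disjoint union of the $\Omega(\vec d)$ with $\vec d$ satisfying \eqref{eq:c}. Let $\fS_w(\vec m,\vec n;\vec d)$ be the part of \eqref{eq:def} coming from $\cX(\vec d)$. Then
\[
S_w(\vec m,\vec n;\vec c)=\sum_{\vec d\text{ satisfying }\eqref{eq:c}}\fS_w(\vec m,\vec n;\vec d).
\]
By \eqref{eq:G} we have $d_{1r}=\gcd(A_{r1},\dots,A_{r,r-1})$. So for $r=3$ and $w=w_0$ these are the strata of \cite{KN}. In every rank, the group $\Gamma_0(N)$ retains exactly the strata with $N\mid d_{1r}$.

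\subsection{The parametrization}
For $(i,j)\in\Phi$ put
\[
D_{ij}=\prod_{k<i}d_{kj}\prod_{\substack{l\le j\\ l\text{ in the block of }j}}d_{il}.
\]
This is a multiple of $d_{ij}$, and for $w_0$ it is the number defined in the introduction.

Consider a random family $g$ with $g_\alpha\in\cG(d_\alpha)$, taking finitely many values. We call it \emph{balanced} if for every $\alpha$, conditionally on $(g_\beta)_{\beta<\alpha}$, the class of $y_\alpha$ modulo $D_\alpha$ is uniformly distributed among the classes coprime to $d_\alpha$.

\begin{proposition}\label{prop:equi}
If $g$ is balanced, then the double coset of $\pi(g)$ is uniformly distributed in $\cX(\vec d)$. Moreover
\[
|\cX(\vec d)|=\prod_{\alpha\in\Phi}D_\alpha\frac{\phi(d_\alpha)}{d_\alpha}.
\]
\end{proposition}

\begin{proof}
The induction needs a stronger statement. Let $M$ be an upper triangular integral matrix with $q_j:=|M_{jj}|\ne0$ for all $j$. Since $\fn$ is a nilpotent ideal,
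\[
H_M=\{I+WM: W\in\fn(\Z)\}
\]
is a subgroup of $\U^w(\Z)$. Suppose that $g$ is balanced with $q_jD_{ij}$ in place of $D_{ij}$. We claim that for every $A_0\in\Omega(\vec d)$,
\begin{equation}\label{eq:claim}
\Pr\big(\pi(g)\in\Gamma_\infty A_0H_M\big)=\prod_{(i,j)\in\Phi}\Big(q_jD_{ij}\frac{\phi(d_{ij})}{d_{ij}}\Big)^{-1}.
\end{equation}
The proposition is the case $M=I$.

\emph{Step 1: the last row.} Let $v^0$ be the last row of $A_0$, and $v$ the last row of $\pi(g)$. The event in \eqref{eq:claim} requires $v\in v^0H_M$. By Lemma \ref{lem:C}, the two rows agree in the first $\kappa$ places. For $j>\kappa$ we have $v^0_j=y_j^0G_j$ with $\gcd(y_j^0,d_j)=1$, and hence $\gcd(v^0_\kappa,\dots,v^0_j)=G_j$.

As $W$ runs through $\fn(\Z)$, the first $\kappa$ entries of $v^0W$ vanish. The entries $j>\kappa$ run independently through $B_j\Z$, where $B_j=D_{1j}G_j$ is the greatest common divisor of the entries of $v^0$ in the blocks before that of $j$. So $v\in v^0H_M$ if and only if there are integers $h_{\kappa+1},\dots,h_r$ with
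\[
v_j=v_j^0+\sum_{\kappa<k\le j}h_kB_kM_{kj}\qquad(\kappa<j\le r).
\]
Suppose that the equations before the $j$th hold. They determine the $h_k$ with $k<j$. Every $B_k$ with $k\le j$ is divisible by $G_{j-1}=d_jG_j$. Dividing by $G_j$, we see that the $j$th equation confines $y_j$ to a single class modulo $q_jD_{1j}$, and that this class is congruent to $y_j^0$ modulo $d_j$. It is therefore coprime to $d_j$. Hence $\Pr(v\in v^0H_M)$ is the product of the factors with $i=1$ in \eqref{eq:claim}.

\emph{Step 2: the stabilizer.} Condition on values of the $g_{1j}$ for which $v\in v^0H_M$. We may change $A_0$ within its double coset so that its last row is $v$. By Lemma \ref{lem:strata} and its proof, we may then assume that $A_0=\diag(A_0',1)C$ with $A_0'\in\Omega(\vec d')$. An equation $\pi(g)=uA_0h$ with $u\in\Gamma_\infty$ and $h=I+WM$ forces $vW=0$. So $\pi(g)\in\Gamma_\infty A_0H_M$ if and only if $\pi(g')\in\Gamma_\infty'A_0'H'$, where $H'$ consists of the upper left $(r-1)\times(r-1)$ blocks of the matrices $ChC^{-1}$ with $vW=0$. The last column of $ChC^{-1}$ plays no role, since it can be absorbed into $u$.

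To compute $H'$, let $J$ be the identity matrix with column $\kappa$ removed, so that $J^tWJ$ is $W$ with row and column $\kappa$ removed. The first $r-1$ columns of $C^{-1}$ form the integral matrix $K=E^{-1}JT^{-1}$. They are a basis of the lattice $\Z^r\cap\ker v$. If $W\in\fn(\Z)$ and $vW=0$, then column $\kappa$ of $W$ vanishes, and so
\[
W=KW'J^t,\qquad J^tWJ=T^{-1}W'
\]
for a unique integral matrix $W'$. Since $J^tWJ\in\fn'$, we get $W'\in\fn'(\Z)$. Conversely, let $W'\in\fn'(\Z)$ and define $W$ by the same formula. Then $W$ is integral, $vW=0$, the first $\kappa$ columns of $W$ vanish, and $J^tWJ\in\fn'$. Hence $W\in\fn(\Z)$.

The upper left block of $C(I+WM)C^{-1}$ is $I+W'M'$, where
\[
M'=J^tMK=(J^tME^{-1}J)\,T^{-1}.
\]
The first expression shows that $M'$ is integral. The second shows that it is upper triangular and invertible, with $q'_{j-1}=q_jd_j$ for $j>\kappa$. Thus $H'=H_{M'}$.

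Finally, $q'_{j-1}D'_{i-1,j-1}=q_jD_{ij}$ for $i\ge2$. So the induction hypothesis applies to $g'$ and $M'$, and gives the remaining factors of \eqref{eq:claim}.
\end{proof}

For each $\alpha$, fix any set $\cR_\alpha\subset\cG(d_\alpha)$ that contains exactly one matrix for each class of $y$ modulo $D_\alpha$ coprime to $d_\alpha$. Independent uniform elements of these sets form a balanced family, so we obtain the following.

\begin{corollary}
The map $\pi$ induces a bijection from $\prod_{\alpha}\cR_\alpha$ onto $\cX(\vec d)$.
\end{corollary}

\section{Evaluation of fine Kloosterman sums}

\subsection{The formula}
Divide $\Phi$ into two classes $\cO$ and $\cE$ according to the parity of $j-i$. Either class may be called $\cO$, so we can arrange that $|\cO|\ge\ell(w)/2$. Each monomial of \eqref{eq:Q} contains at most one variable from each class. Therefore
\begin{equation}\label{eq:split}
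Q=Q_0+\sum_{\alpha\in\cO}\frac{a_\alpha x_\alpha+b_\alpha y_\alpha}{d_\alpha},
\end{equation}
where $a_\alpha,b_\alpha$ are given by \eqref{eq:ab} and \eqref{eq:conv}, and $Q_0$ is the sum of the monomials that contain no variable from $\cO$. The forms $Q_0$, $a_\alpha$ and $b_\alpha$ depend only on the $g_\beta$ with $\beta\in\cE$.

\begin{theorem}\label{thm:main}
For every admissible $w$ and every $\vec d$,
\[
\fS_w(\vec m,\vec n;\vec d)=\prod_{\alpha\in\cO}\frac{D_\alpha}{d_\alpha}\sum_{\substack{g_\beta\in\cR_\beta\\(\beta\in\cE)}}e(Q_0)\prod_{\alpha\in\cO}S(a_\alpha,b_\alpha;d_\alpha).
\]
If $w=w_0$ and $\cO$ is the odd class, then $Q_0=0$ and this is \eqref{eq:long}.
\end{theorem}

\begin{proof}
Let $L$ be a positive multiple of all the $D_\alpha$ and of the denominators of all the $\mu_\alpha$ and $\nu_\alpha$. Let $\cB(d)$ be the set of matrices in $\cG(d)$ with $0\le x,y<Ld$. If $La,Lb\in\Z$, then
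\begin{equation}\label{eq:rankone}
\frac1{|\cB(d)|}\sum_{g\in\cB(d)}e\Big(\frac{ax+by}{d}\Big)=\frac{S(a,b;d)}{\phi(d)}.
\end{equation}
This is clear when $a,b\in\Z$. Otherwise the left side vanishes, because shifting $x$ or $y$ by $d$ modulo $Ld$ multiplies it by $e(a)$ or $e(b)$.

Choose the $g_\alpha$ independently, uniformly in $\cB(d_\alpha)$ for $\alpha\in\cO$ and uniformly in $\cR_\alpha$ for $\alpha\in\cE$. This family is balanced. By Propositions \ref{prop:phase} and \ref{prop:equi},
\begin{equation}\label{eq:mean}
\fS_w(\vec m,\vec n;\vec d)=|\cX(\vec d)|\ \mathbb E\,e(Q(g)).
\end{equation}
Insert \eqref{eq:split}, and average over each $g_\alpha$ with $\alpha\in\cO$ by \eqref{eq:rankone}. The formula for $|\cX(\vec d)|$ then gives the result.

For $w_0$, the monomials of $Q$ with only one variable are $\mu_{i,i+1}x_{i,i+1}$ and $\nu_{i,i+1}y_{i,i+1}$. These belong to the odd class, so $Q_0=0$.
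\end{proof}

Since either class may serve as $\cO$, the fine sum vanishes unless the conditions $a_\alpha,b_\alpha\in\Z$ are solvable for every $\alpha\in\Phi$. For $r=3$ this gives the condition $\gcd(m_2d_2,f)=\gcd(n_2d_1,f)$ of \cite{KN}.

\subsection{Examples}
Let $r=4$, and write $d_i=d_{i,i+1}$, $f_1=d_{13}$, $f_2=d_{24}$ and $h=d_{14}$. Then $\vec c=(d_1f_1h,\,d_2f_1f_2h,\,d_3f_2h)$, and the fine long word sum is
\begin{multline*}
f_1f_2h\sum_{y_1,y_2}S(m_3y_2,n_3x_1;h)\,
S\Big(\frac{m_2d_3h+n_3d_2f_1y_2}{f_2h},\frac{n_2d_1h+m_3d_2f_2x_1}{f_1h};d_2\Big)\\
\times S\Big(\frac{m_3d_2f_2+n_2d_1hy_1}{f_1h},n_1;d_1\Big)\,
S\Big(m_1,\frac{n_3d_2f_1+m_2d_3hx_2}{f_2h};d_3\Big).
\end{multline*}
Here $y_1$ runs modulo $f_1$ and $y_2$ runs modulo $f_2h$, with $y_i$ coprime to $f_i$, and $x_i$ is any inverse of $y_i$ modulo $f_i$.

Our second example extends the evaluation $S_{w_0}(\vec m,\vec n;(p,p))=p+1$, recorded in \cite{BB,KN}, to every rank.

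\begin{proposition}
If $r\ge3$ and the prime $p$ divides none of the $m_k$ and $n_k$, then
\[
S_{w_0}(\vec m,\vec n;(p,\dots,p))=(-1)^{r-1}(p+1).
\]
\end{proposition}

\begin{proof}
The strata correspond to the ways of cutting $[1,r]$ into intervals $[k,l]$ with integer endpoints. We have $d_{kl}=p$ for these intervals, and $d_{ij}=1$ otherwise. We use \eqref{eq:mean}, with all the $g_\alpha$ independent and uniform in $\cB(d_\alpha)$. An interval $[k,l]$ contributes the factor $p^{l-k-1}(p-1)$ to $|\cX(\vec d)|$. By \eqref{eq:munu}, if $l-k\ge2$, it contributes
\[
\frac{m_{r-k}}p\sum_{k<j\le l}x_{kj}y_{k+1,j}+\frac{n_{l-1}}p\sum_{k\le i<l}x_{i,l-1}y_{il}
\]
to $Q$ modulo $1$. If $l-k=1$, the first term is present only when $l=r$, and the second only when $k=1$. Different intervals involve different variables, so the fine sum is a product over the intervals.

An interval of length one gives $-1$ at either end of $[1,r]$, and $p-1$ elsewhere. For length two, averaging over $x_{k,k+1}$ and $y_{k+1,l}$ selects one class of $y_{kl}$ modulo $p$, and the interval gives $p$. For greater length, the average over $x_{k,k+1}$ vanishes. So the Kloosterman sum is the coefficient of $X^{r-1}$ in
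\[
pX^2+\frac{(pX^2-X)^2}{1-(p-1)X-pX^2}=\frac{(p+1)X^2}{1+X}.\qedhere
\]
\end{proof}

\section{Congruence subgroups}

\subsection{Arbitrary level and arbitrary cusps}
Let $\rho$ be a finite-dimensional complex representation of $\SL_r(\Z)$ with finite image, and let $\vec m,\vec n\in\Q^{r-1}$ satisfy the consistency condition. Let $\Pi_L$ be the mean of $\psi_{\vec m}(u)\rho(u)$ over $u\in\Gamma_\infty$, and let $\Pi_R$ be the mean of $\psi_{\vec n}(u)\rho(u)$ over $u\in\U^w(\Z)$. Both are means over finite quotients. The Kloosterman sum with multiplier $\rho$ is the matrix
\[
S^\rho_w(\vec m,\vec n;\vec c)=\sum_{A\in\Gamma_\infty\backslash\Omega_w(\vec c)/\U^w(\Z)}\psi_{\vec m}(u_L)\psi_{\vec n}(u_R)\,\Pi_L\,\rho(A)\,\Pi_R.
\]
The projections make each term depend only on the double coset. We write $\fS^\rho_w$ for the part coming from $\cX(\vec d)$, and $S^\rho(a,b;d)$ for the long word sum when $r=2$.

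This definition contains the Kloosterman sums of every subgroup $\Gamma$ of finite index. Let $\gamma_1,\gamma_2\in\SL_r(\Z)$ represent two cusps, and put
\[
U_1=\Gamma_\infty\cap\gamma_1\Gamma\gamma_1^{-1},\qquad U_2=\U^w(\Z)\cap\gamma_2\Gamma\gamma_2^{-1}.
\]
If $\psi_{\vec m}$ is trivial on $U_1$ and $\psi_{\vec n}$ is trivial on $U_2$, the Kloosterman sum of $\Gamma$ at these cusps is
\begin{equation}\label{eq:cusps}
\sum_{A\in U_1\backslash(\Omega_w(\vec c)\cap\gamma_1\Gamma\gamma_2^{-1})/U_2}\psi_{\vec m}(u_L)\psi_{\vec n}(u_R).
\end{equation}
Let $\rho$ be the permutation representation on $\SL_r(\Z)/\Gamma$. The group $\Gamma_\infty\times\U^w(\Z)$ acts freely on $\Omega_w(\vec c)$. Hence \eqref{eq:cusps} equals $[\Gamma_\infty:U_1][\U^w(\Z):U_2]$ times the $(\gamma_1\Gamma,\gamma_2\Gamma)$ entry of $S_w^\rho(\vec m,\vec n;\vec c)$.

\begin{theorem}\label{thm:mult}
For $\alpha=(i,j)\in\Phi$ let $\rho_\alpha=\rho\circ\iota_{j-i}$. Put $K_\alpha=S^{\rho_\alpha}(a_\alpha,b_\alpha;d_\alpha)$ if $\alpha\in\cO$, and $K_\alpha=\rho_\alpha(g_\alpha)$ if $\alpha\in\cE$. Then
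\[
\fS^\rho_w(\vec m,\vec n;\vec d)=\prod_{\alpha\in\cO}\frac{D_\alpha}{d_\alpha}\sum_{\substack{g_\beta\in\cR_\beta\\(\beta\in\cE)}}e(Q_0)\ \Pi_L\Big(\prod_{\alpha\in\Phi}K_\alpha\Big)\Pi_R,
\]
where the matrices $K_\alpha$ are multiplied in the order of \eqref{eq:pi}.
\end{theorem}

\begin{proof}
Take the random family from the proof of Theorem \ref{thm:main}, with $L$ also divisible by the order of the image of $\rho$. By Propositions \ref{prop:phase} and \ref{prop:equi},
\[
\fS_w^\rho(\vec m,\vec n;\vec d)=|\cX(\vec d)|\ \Pi_L\ \mathbb E\Big(e(Q(g))\prod_{\alpha\in\Phi}\rho_\alpha(g_\alpha)\Big)\ \Pi_R.
\]
Fix the $g_\beta$ with $\beta\in\cE$. By \eqref{eq:split}, the remaining mean is $e(Q_0)$ times the mean of an ordered product of independent random matrices. The latter is the ordered product of their means.

The set $\cB(d)$ consists of the matrices $\bsm1&k\\&1\esm g_0\bsm1&l\\&1\esm$, where $0\le k,l<L$ and $g_0$ runs through representatives of the $\phi(d)$ double cosets in $\cG(d)$. The averages over $k$ and $l$ produce the two projections. So the mean of the factor at $\alpha\in\cO$ is $K_\alpha/\phi(d_\alpha)$, and the theorem follows.
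\end{proof}

\begin{corollary}\label{cor:cong}
Suppose that $\Gamma$ contains the principal congruence subgroup of level $N$. The contribution of $\Omega(\vec d)$ to \eqref{eq:cusps} is an explicit finite linear combination of products of $|\cO|$ classical Kloosterman sums. Their moduli are $N_\alpha d_\alpha$ for $\alpha\in\cO$, where $N_\alpha$ is the largest divisor of $N$ composed of primes dividing $d_\alpha$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:mult}, it suffices to consider one factor $K_\alpha=S^{\rho_\alpha}(a,b;d)$. It vanishes unless $Na,Nb\in\Z$. In that case it is $N^{-2}$ times the sum of $e((ax+by)/d)\rho_\alpha(g)$ over $g\in\cG(d)$, with $x$ and $y$ taken modulo $Nd$. Fixing $g$ modulo $N$ fixes $\rho_\alpha(g)$, and imposes conditions
\[
x\equiv x_0,\quad y\equiv y_0\pmod N,\qquad xy\equiv1+dz_0\pmod{Nd}.
\]
Split $Nd$ into the coprime factors $N/N_\alpha$ and $N_\alpha d$. Modulo the first, $x$ and $y$ are fixed and contribute a root of unity. Modulo the second, $1+dz_0$ is a unit. Detecting the congruences $x\equiv x_0$ and $y\equiv y_0 \pmod{N_\alpha}$ by additive characters leaves $N_\alpha^2$ classical Kloosterman sums to the modulus $N_\alpha d$.
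\end{proof}

\subsection{The group $\Gamma_{00}(N)$}
Let $\vec m,\vec n\in\Z^{r-1}$ again. The group $\Gamma_{00}(N)$ contains $\Gamma_\infty$. We write $\fS_w^{(N)}(\vec m,\vec n;\vec d)$ for the part of $\fS_w(\vec m,\vec n;\vec d)$ with $A\in\Gamma_{00}(N)$. These are the fine sums of $\Gamma_{00}(N)$ at the cusp at infinity.

Fix $\vec d$ and a prime $p$. Start with the list $\tau=(1,2,\dots,r)$ and run through $\Phi$ in increasing order. At $\alpha=(i,j)$ put $k=j-i$, choose a row of the following table whose condition holds, and give $\alpha$ the label in that row.
\begin{center}
\begin{tabular}{l|c|l}
condition & label & effect on $\tau$\\ \hline
$\tau_k<\tau_{k+1}$ and $p\mid d_\alpha$ & $\mathsf d$ & none\\
$\tau_k<\tau_{k+1}$ and $p\nmid d_\alpha$ & $\mathsf x$ & swap $\tau_k$ and $\tau_{k+1}$\\
$\tau_k>\tau_{k+1}$ and $p\nmid d_\alpha$ & $\mathsf y$ & swap $\tau_k$ and $\tau_{k+1}$\\
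$\tau_k>\tau_{k+1}$ & $\mathsf z$ & none
\end{tabular}
\end{center}
We call the outcome a \emph{$p$-labelling}, and say that it is \emph{closed} if the final list is $(1,2,\dots,r)$.

\begin{lemma}\label{lem:label}
Fix a $p$-labelling.
\begin{enumerate}
\item[(a)] If $\alpha$ has the label $\mathsf y$ or $\mathsf z$, then $p$ divides $D_\alpha/d_\alpha$.
\item[(b)] Suppose that for each $\alpha$, the entry of $g_\alpha$ named by its label is divisible by $p$. Then $\pi(g)\in\Gamma_{00}(p)$ if and only if the labelling is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The steps at $(i,j)$ and $(\tilde\imath,\tilde\jmath)$ involve disjoint positions if $\tilde\imath<i$ and $\tilde\jmath>j$. So we may order the steps first by $j$ and then by $i$, without changing the two entries seen at any step. When the step $(1,j)$ is reached in this order, we have $\tau_j=j$, and all earlier entries are smaller. As long as $p\nmid d_{1j},d_{2j},\dots$, each step has the label $\mathsf x$ and moves $j$ one place to the left. So a descent at $(i,j)$ requires $p\mid d_{1j}\cdots d_{i-1,j}$.

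(b) Attach to $\tau$ the flag in $\mathbb F_p^r$ whose $s$th space is spanned by the $\vec e_l$ with $\tau_l\le s$. The factor $\iota_k(g_\alpha)$ preserves the spaces that contain both or neither of $\vec e_k$ and $\vec e_{k+1}$. If $\tau_k<\tau_{k+1}$, the other spaces contain $\vec e_k$, which is sent to $x_\alpha\vec e_k+d_\alpha\vec e_{k+1}$. If $\tau_k>\tau_{k+1}$, they contain $\vec e_{k+1}$, which is sent to $z_\alpha\vec e_k+y_\alpha\vec e_{k+1}$. In all four rows of the table, the flag of the old list is thus sent to the flag of the new list. Hence $\pi(g)$ sends the standard flag to the flag of the final list.
\end{proof}

Let $N$ be squarefree. A \emph{state} is a choice of a $p$-labelling for each $p\mid N$, and it is closed if all these labellings are closed. Given a state, let $X_\alpha$, $Y_\alpha$, $Z_\alpha$ be the products of the primes at which $\alpha$ has the label $\mathsf x$, $\mathsf y$, $\mathsf z$ respectively. The numbers $X_\alpha$, $Y_\alpha$ and $d_\alpha Z_\alpha$ are pairwise coprime, and $d_\alpha Y_\alpha Z_\alpha\mid D_\alpha$ by Lemma \ref{lem:label}(a). Put
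\[
\cG^*_\alpha=\{g\in\cG(d_\alpha): X_\alpha\mid x,\ \ Y_\alpha\mid y,\ \ xy\equiv1\ (\mathrm{mod}\ d_\alpha Z_\alpha)\}.
\]
The last condition says that $Z_\alpha\mid z$. The classes of $y$ modulo $D_\alpha$ that occur in $\cG_\alpha^*$ are those divisible by $Y_\alpha$ and coprime to $d_\alpha Z_\alpha$. Their number is
\[
\theta_\alpha=\frac{D_\alpha\,\phi(d_\alpha Z_\alpha)}{d_\alpha Y_\alpha Z_\alpha}.
\]
For each $\alpha$ and each triple $(X_\alpha,Y_\alpha,Z_\alpha)$, fix a set $\cR_\alpha^*\subset\cG_\alpha^*$ containing one matrix from each of these classes.

\begin{theorem}\label{thm:borel}
Let $N$ be squarefree and $w$ admissible. Then $\fS^{(N)}_w(\vec m,\vec n;\vec d)$ equals
\[
\sum_{\text{\rm closed states}}\ \prod_{\alpha\in\cO}\frac{D_\alpha}{d_\alpha Y_\alpha Z_\alpha}\sum_{\substack{g_\beta\in\cR^*_\beta\\(\beta\in\cE)}}e(Q_0)\prod_{\alpha\in\cO}S\big(\overline{X_\alpha}\,a^*_\alpha,\ \overline{Y_\alpha}\,b^*_\alpha;\ d_\alpha Z_\alpha\big).
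\]
Here $a_\alpha^*=X_\alpha Z_\alpha a_\alpha$ and $b_\alpha^*=Y_\alpha Z_\alpha b_\alpha$. Only the terms in which all these numbers are integers are kept, and the bars denote inverses modulo $d_\alpha Z_\alpha$. As before, $Q_0=0$ for the long word and the odd class.
\end{theorem}

\begin{proof}
Let $L$ be as in the proof of Theorem \ref{thm:main}, and also divisible by $N$. For $\alpha\in\cO$, let $\cB^*_\alpha=\cG^*_\alpha\cap\cB(d_\alpha)$. For $\alpha\in\cE$, let $\cB_\alpha^*=\cR_\alpha^*$. In both cases, each of the $\theta_\alpha$ classes of $y$ occurs equally often in $\cB^*_\alpha$.

We construct a random family and a random state together, running through $\Phi$ in order. At $\alpha$, first draw a class $y$ modulo $D_\alpha$ uniformly among those coprime to $d_\alpha$. At a prime $p\mid N$ whose list has an ascent at this step, the label is forced. At a prime whose list has a descent, we have $p\mid D_\alpha$ by Lemma \ref{lem:label}(a), and we take the label $\mathsf y$ if $p\mid y$ and $\mathsf z$ otherwise. This determines $X_\alpha$, $Y_\alpha$ and $Z_\alpha$. Then draw $g_\alpha$ uniformly among the elements of $\cB_\alpha^*$ in the class $y$.

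This family is balanced. A given state occurs with probability $\prod_\alpha\theta_\alpha/|\cX(\vec d)|$. Conditionally on the state, the $g_\alpha$ are independent and uniform in the sets $\cB_\alpha^*$. By Lemma \ref{lem:label}(b), we have $\pi(g)\in\Gamma_{00}(N)$ exactly when the state is closed. Proposition \ref{prop:equi} therefore gives
\[
\fS_w^{(N)}(\vec m,\vec n;\vec d)=\sum_{\text{closed states}}\ \prod_{\alpha\in\Phi}\theta_\alpha\cdot\mathbb E\big(e(Q(g))\,\big|\,\text{state}\big).
\]

It remains to average over $g_\alpha$ for $\alpha\in\cO$. Drop the subscript, and write $x=X\tilde x$ and $y=Y\tilde y$. Then
\[
XY\tilde x\tilde y\equiv1\pmod{dZ},\qquad \frac{ax+by}{d}=\frac{a^*\tilde x+b^*\tilde y}{dZ}.
\]
Shifting $\tilde x$ or $\tilde y$ by $dZ$ shows that the mean vanishes unless $a^*,b^*\in\Z$. In that case it equals $S(\overline Xa^*,\overline Yb^*;dZ)/\phi(dZ)$, and the theorem follows.
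\end{proof}

We finish by returning to the setting of \cite{KN}.

\begin{corollary}\label{cor:three}
Let $r=3$ and $(d_{12},d_{23},d_{13})=(d_1,d_2,f)$, and let $N$ be any positive integer. The sum $\fS_{w_0}^{(N)}(\vec m,\vec n;\vec d)$ is empty unless $N\mid f$, and in that case it equals
\begin{multline*}
\frac fN\sum_{k\bmod N}\ \sum_{\substack{x,y\bmod f\\ xy\equiv1\bmod f}}S\Big(n_1,\frac{m_2d_2+n_2d_1y}f+\frac{kd_1d_2}N;d_1\Big)\\
\times S\Big(m_1,\frac{m_2d_2x+n_2d_1}f+\frac{kd_1d_2x}N;d_2\Big).
\end{multline*}
Suppose also that $N$ is squarefree. Let $N_0$ be its largest divisor coprime to $d_1d_2$, and put $f_0=f/N_0$. Then the sum is empty unless $N/N_0$ divides both $d_1$ and $d_2$, and in that case it equals
\[
f_0\sum_{\substack{x,y\bmod f,\ xy\equiv1\bmod f\\ m_2d_2+n_2d_1y\equiv0\bmod f_0}}S\Big(n_1,\overline{N_0}\,\frac{m_2d_2+n_2d_1y}{f_0};d_1\Big)\,S\Big(m_1,\overline{N_0}\,\frac{m_2d_2x+n_2d_1}{f_0};d_2\Big),
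\]
where $\overline{N_0}$ is an inverse of $N_0$ modulo $d_1d_2$.
\end{corollary}

\begin{proof}
A matrix $A\in\Omega(\vec d)$ lies in $\Gamma_{00}(N)$ if and only if $N\mid f$ and $N\mid A_{21}$. We have $A_{21}=d_1f\,(u_L)_{23}$. So detecting the second condition by additive characters replaces $m_2$ with $m_2+kd_1f/N$ and averages over $k$ modulo $N$. The first formula now follows from Theorem \ref{thm:main}.

For the second formula, list $\Phi$ as $(1,2),(1,3),(2,3)$. There are only two possible closed $p$-labellings. One is $(\mathsf d,\mathsf d,\mathsf d)$, which occurs when $p$ divides each of $d_1$, $f$, $d_2$. The other is $(\mathsf x,\mathsf d,\mathsf y)$, which occurs when $p\mid f$ and $p\nmid d_1d_2$. So there is at most one closed state. In it $X_{12}=Y_{23}=N_0$, and all the other $X_\alpha$, $Y_\alpha$, $Z_\alpha$ equal $1$. Now apply Theorem \ref{thm:borel}.
\end{proof}

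\end{document}
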